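# Input Sparsity Time Embeddings for All Rotation-Invariant Kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woodruff and Zandieh (2020) asked whether a regularized spectral approximation of a kernel matrix can be computed in time nearly proportional to the sparsity of the data. For the degree-$q$ polynomial kernel their algorithm spends $q^{5/2}\log^4 n$ operations per nonzero entry. We reduce this cost to a constant, with high probability, for every rotation-invariant kernel given as a black box. We assume nothing about the degree, the radius of the data or the size of the regularizer. The target dimension drops from $O(\epsilon^{-2}s_\lambda\log n)$ to at most $3s_\lambda/\epsilon$, and it is optimal for each input up to a factor of two in $\epsilon$.

## 1. Introduction

Kernel methods work with an $n\times n$ matrix that is usually too large to form, so it is replaced by a low-rank factorization. For high-dimensional data, the main cost of finding one is the work spent on each nonzero input entry. In known algorithms this work grows with the rank of the factorization or with parameters of the kernel, unless further restrictions are imposed. We show that rotation invariance alone makes it constant.

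### 1.1 Problem Definition

Let $X\in\mathbb R^{d\times n}$ have columns $x_i$, and let $K_{ij}=k(x_i,x_j)$. For $Z\in\mathbb R^{s\times n}$, the matrix $Z^\top Z$ is an *$(\epsilon,\lambda)$-spectral approximation* to $K$ if
$$\frac{K+\lambda I}{1+\epsilon}\preceq Z^\top Z+\lambda I\preceq\frac{K+\lambda I}{1-\epsilon}.\tag{1}$$
The statistical dimension is $s_\lambda=\operatorname{tr}(K(K+\lambda I)^{-1})$. Woodruff and Zandieh (2020) posed the following problem.

**(P)** *Can (1) be achieved with $s=O(\epsilon^{-2}s_\lambda\log n)$ in time $\operatorname{poly}(\log n)\cdot\operatorname{nnz}(X)+\operatorname{poly}(s_\lambda,1/\epsilon,\log n)\cdot n$?*

Their main theorem treats $k(x,y)=\langle x,y\rangle^q$. Assuming $\operatorname{tr}(K)/(\epsilon\lambda)\le\operatorname{poly}(n)$, it reaches this target dimension in time
$$O\big(q^{5/2}\log^4n\cdot\operatorname{nnz}(X)+\operatorname{poly}(q,1/\epsilon,\log n)\,s_\lambda^2n\big).\tag{2}$$
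For the Gaussian kernel they assume $\epsilon,\lambda\ge1/\operatorname{poly}(n)$, and the squared radius of the data takes the place of $q$.

We call a continuous positive semidefinite kernel on $\mathbb R^d$ *rotation-invariant* if $k(x,y)=F(\|x\|,\|y\|,\langle x,y\rangle)$ for some function $F$. Examples include all dot-product kernels, all Euclidean radial kernels and the neural tangent kernels of fully connected ReLU networks. The kernel need not be smooth, or positive semidefinite in any dimension above $d$.

We count exact real arithmetic operations, square roots, random draws and evaluations of $F$. The notation $\widetilde O$ hides polylogarithmic factors in the parameters other than $\lambda$ and $d$. "With high probability" means with probability $1-n^{-A}$ for any fixed $A$.

### 1.2 Our Results

Let $N(t)$ be the number of eigenvalues of $K$ larger than $t$. Every $Z$ satisfying (1) has at least $N(\epsilon\lambda)$ rows, because $Zv=0$ forces $v^\top Kv\le\epsilon\lambda\|v\|^2$.

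**Theorem 1.** *Fix $\gamma\in(0,1]$. Given a rotation-invariant kernel, a dataset $X$, any $\epsilon\in(0,1)$, any $\lambda>0$ and a bound $\mu\ge\max(1,s_{\epsilon^2\lambda})$, one can compute with high probability a matrix $Z$ that satisfies (1) and has*
$$s\le N(\epsilon\lambda/2)\le 3s_\lambda/\epsilon$$
*rows, in time*
$$O(\operatorname{nnz}(X))+\widetilde O\big(n\mu^{1+\gamma}+\operatorname{poly}(\mu/\epsilon)\big).$$
*The constants and the degree of the polynomial do not depend on the kernel, but may depend on $\gamma$.*

One may always take $\mu=\max(1,s_\lambda/\epsilon^2)$. Theorem 1 therefore answers (P) for all rotation-invariant kernels, with a constant in place of $\operatorname{poly}(\log n)$. For the polynomial kernel, $q$ enters only through the $O(\log q)$ cost of evaluating $F$, which affects only the lower-order terms. For the Gaussian kernel the radius does not enter at all.

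If the columns have comparable sparsity and $n\ge\operatorname{poly}(\mu)$, the term $\operatorname{poly}(\mu/\epsilon)$ can be dropped. The accuracy then affects the runtime only through $s_{\epsilon^2\lambda}$, which grows like $\log(1/\epsilon)$ when the spectrum decays geometrically.

For small $n$, the additive polynomial can exceed the second term of (2). The next theorem removes it for the polynomial kernel, so that the leading term of (2) is improved in every regime.

**Theorem 2.** *For the degree-$q$ polynomial kernel, any $\epsilon\in(0,1)$, any $\lambda>0$ and a given $\mu\ge\max(1,s_\lambda)$, one can compute with probability $9/10$ a matrix $Z$ that satisfies (1) and has at most $N(\epsilon\lambda/2)$ rows, in time*
$$O(\operatorname{nnz}(X))+\widetilde O(\operatorname{poly}(q/\epsilon)\,\mu^2n).$$
*High probability costs a further factor $O(\log n)$ in the first term.*

Like Woodruff and Zandieh, we take a bound on the statistical dimension as input. Unlike theirs, our $Z$ is not a row sample of the feature matrix. The degree of the additive polynomial in Theorem 1 is large, and the case $\gamma<1$ uses fast matrix multiplication. We do not resolve (P) for arbitrary kernels without rotation invariance.

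### 1.3 Prior Work

The recursive Nyström method of Musco and Musco (2017) works for every kernel and every $\lambda$, with $\widetilde O(s_\lambda/\epsilon)$ rows. It multiplies $\operatorname{nnz}(X)$ by that same quantity. Our outer loop is their recursion, and our task is to run it without the inner products between data and landmarks.

For the polynomial kernel, Ahle et al. (2020) gave an oblivious sketch with runtime $\widetilde O(q^5\epsilon^{-2}(\operatorname{nnz}(X)+s_\lambda n))$. For small $q$ its second term is smaller than ours. Song et al. (2021) obtained $\widetilde O(nd+q^2n^2/\epsilon^2)$ by applying one subspace embedding to all tensor factors. Our proof of Theorem 2 uses a regularized form of that idea.

The closest result is that of Woodruff and Zandieh (2022), who improved the leading term of (2) to $\widetilde O(q\cdot\operatorname{nnz}(X))$. They also achieved
$$\widetilde O\big(nd+\operatorname{poly}(q/\epsilon)(s_\lambda^2+\sqrt{\|K\|/\lambda})\,n\big),$$
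and left open whether their technique has a sparse analogue. Their Gaussian kernel bound is polynomial in the radius.

For radial kernels, Musco and Woodruff (2017) achieved leading term $O(\operatorname{nnz}(X))$, with a remainder that is superquadratic in $n$ and polynomial in $1/\lambda$. Their hardness result concerns relative Frobenius error for $K$ and does not apply to (1).

### 1.4 Our Techniques

Let $V$ be the span of the Nyström landmarks in the *input* space. By invariance, the Nyström features of a point $x$ depend only on its norm and its projection onto $V$. A sparse sketch estimates this projection with error proportional to $\operatorname{dist}(x,V)$. We show that every invariant kernel is smooth at exactly that scale, with derivatives controlled by the Nyström residual of $x$.

The resulting feature error is as large as the residual, which is too large to sum over all points. However, a suitable estimator spreads the error over many directions. The reason is that invariant kernels are nearly linear on nearly equidistant points, as El Karoui (2010) observed for random kernel matrices.

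It remains to approximate the kernel matrix of a few points, which may hold most of the nonzeros. We prove that perturbing the Gram matrix of $p$ points by relative error $\eta$, with its diagonal fixed, changes any invariant kernel matrix by relative error $O(p\eta)$. The proof uses spherical harmonics and a Turán-type inequality for power sums. Related inequalities were applied to one-dimensional kernels by Erdélyi, Musco and Musco (2020).

## 2. Preliminaries

We write $A\approx_\epsilon B$ for $e^{-\epsilon}B\preceq A\preceq e^\epsilon B$, and $\circ$ for the entrywise product. By Schur's product theorem, multiplying entrywise by a positive semidefinite matrix preserves $\preceq$. The letters $C,c$ denote positive constants. We assume $n$ exceeds a constant, since otherwise $K$ can be computed exactly.

**Normalization.** Let $\phi$ be a feature map of $k$ and let $a_i=\|x_i\|$. From now on $x_i$ denotes the normalized column, with $e_1$ used for a zero column. For unit vectors $y,y'$ put $\phi_i(y)=\phi(a_iy)$. Then
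$$\langle\phi_i(y),\phi_j(y')\rangle=h_{ij}(\langle y,y'\rangle),\qquad h_{ij}(t)=F(a_i,a_j,a_ia_jt).$$
The operator $\Phi$ with columns $f_i=\phi_i(x_i)$ satisfies $\Phi^*\Phi=K$.

**Statistical dimension.** We have $s_{c\lambda}\le s_\lambda/c$ for $c\le1$. Deleting or shrinking columns of $\Phi$ does not increase $s_\lambda$. If $K\preceq K_1+K_2$ with $K_1,K_2\succeq0$, concavity gives $s_\lambda(K)\le s_\lambda(K_1)+\operatorname{tr}(K_2)/\lambda$.

**Sampling.** Let $\mathcal C=\sum_ig_ig_i^*$ have at most $n$ terms. Keep term $i$ independently with probability
$$\pi_i\ge\min\big(1,\,C_1\log n\cdot g_i^*(\mathcal C+\lambda I)^{-1}g_i\big),$$
and let $\widehat{\mathcal C}=\sum_{\text{kept}}g_ig_i^*/\pi_i$. For a suitable constant $C_1$, the matrix Chernoff bound (Tropp, 2012) gives, with probability $1-n^{-3}$,
$$\tfrac12(\mathcal C+\lambda I)\preceq\widehat{\mathcal C}+\lambda I\preceq2(\mathcal C+\lambda I).\tag{3}$$

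**Sparse sketches.** A matrix $S$ *$\eta$-embeds* a subspace if $\|Sy\|^2=(1\pm\eta)\|y\|^2$ on it. A *sparse embedding* (Nelson and Nguyen, 2013) has $m$ rows split into $\kappa$ equal blocks. Each column independently has one random entry $\pm\kappa^{-1/2}$ in each block. The case $\kappa=1$ is CountSketch (Clarkson and Woodruff, 2013). For fixed $y,y'$,
$$\mathbb E\big(\langle Sy,Sy'\rangle-\langle y,y'\rangle\big)^2\le2\|y\|^2\|y'\|^2/m.\tag{4}$$
For any $b>2$ and $\eta,\delta<1/2$, taking $m=O(bp\log(p/\delta)/\eta^2)$ and $\kappa=O(\log_b(p/\delta)/\eta)$ makes $S$ an $\eta$-embedding of any fixed $p$-dimensional subspace with probability $1-\delta$ (Cohen, 2016).

Let $\eta_0$ be a small absolute constant. A *fast sketch* applies two independent sparse embeddings in turn, first with $b=3p^\gamma$ and then with $b=3$. It has $\widetilde O(p)$ rows and can be applied to $y$ in time $O(\operatorname{nnz}(y))+\widetilde O(p^{1+\gamma})$. It $\eta_0$-embeds any fixed subspace of dimension $p+1$ with probability $1-p^{-2}$. It satisfies (4) with $C/p$ in place of $2/m$, and hence $\mathbb E\|Sy\|^4\le C\|y\|^4$. Columns of random matrices are generated only when first needed.

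**Matrix products.** The rectangular multiplication exponent satisfies $\omega(1,1,a)-a\to1$ as $a\to\infty$ (Lotti and Romani, 1983). Hence a matrix product with two dimensions $\widetilde O(p)$ and third dimension $n'$ costs $\widetilde O(n'p^{1+\gamma}+\operatorname{poly}(p))$.

**Spherical functions.** Let $C_\ell^{(\nu)}$ be the Gegenbauer polynomials. Suppose $h$ is continuous and $h(\langle y,y'\rangle)$ is positive semidefinite on the unit sphere of $\mathbb R^D$, with $D\ge3$. Then $h$ is a nonnegative combination of the $C_\ell^{(D/2-1)}$, and the series converges absolutely and uniformly on $[-1,1]$ (Schoenberg, 1942).

## 3. Algorithm and Analysis

Fix a constant $\beta\in(0,1]$. Put $Q=n^\beta$ and $p=\lceil C\mu\log^2n\rceil$.

Consider a set $T$ of at most $p$ landmarks, with sampling probabilities $\pi_t$. Let $V=\operatorname{span}\{x_t:t\in T\}$ and $u_i=P_Vx_i$. Let $P_T$ project onto $\operatorname{span}\{f_t:t\in T\}$, and put $\widehat{\mathcal C}=\sum_{t\in T}f_tf_t^*/\pi_t$.

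**Definition 3.1 (Projected features).** For a unit vector $y$ with $u=P_Vy$, define $\rho(u)=\sqrt{1-\|u\|^2}$ and
$$\psi_i(u)=P_T\phi_i(y),\qquad r_i(u)=\|(I-P_T)\phi_i(y)\|,\qquad\tau_i(u)=\phi_i(y)^*(\widehat{\mathcal C}+\lambda I)^{-1}\phi_i(y).$$

These quantities depend on $y$ only through $u$. Indeed, with $\kappa_i(u)=(h_{it}(\langle u,x_t\rangle))_{t\in T}$,
$$\psi_i(u)=\Phi_TK_{TT}^+\kappa_i(u),\qquad\lambda\tau_i(u)=h_{ii}(1)-\kappa_i(u)^\top(K_{TT}+\lambda\operatorname{diag}\pi)^{-1}\kappa_i(u).$$
Also $r_i(u)^2\le\lambda\tau_i(u)$, because $I-P_T\preceq\lambda(\widehat{\mathcal C}+\lambda I)^{-1}$.

Algorithm 1 uses two primitives from Section 3.1. COARSE overestimates $\tau_i(u_i)$, and FINE estimates $u_i$.

**Algorithm 1: Recursive Landmark Interpolation**

1. Set $A_0=[n]$ and $J=\lceil3\log_2n\rceil$. For $j<J$, form $A_{j+1}$ by keeping each element of $A_j$ independently with probability $1/2$. Set $T=\emptyset$.
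2. For $j=J-1,\dots,0$:
   - Compute $\bar\tau_i$ for all $i\in A_j$ with COARSE.
   - Make $i$ a candidate with probability $\bar\pi_i=\min(1,2C_1\bar\tau_i\log n)$.
   - For each candidate, compute $u_i$ exactly and set $\pi_i=\min(1,2C_1\tau_i(u_i)\log n)$. Accept it with probability $\min(1,\pi_i/\bar\pi_i)$.
   - Replace the landmarks by the accepted points and their probabilities $\pi_i$.
3. Compute $\bar\tau_i$ for all $i$ with COARSE. If $\bar\tau_i>1/(\mu Q)$, compute $\tilde u_i=u_i$ exactly.
4. Pack the other points into groups, closing a group once its sum of $\bar\tau_i$ exceeds $1/(\mu Q)$. Compute their $\tilde u_i$ with one independent call of FINE per group.
5. Return $T$ and the matrix $W$ with columns $K_{TT}^+\kappa_i(\tilde u_i)$.

**Lemma 3.** *Suppose $X$ has at most $n$ columns, each with at most $z$ nonzeros, and $\mu\ge\max(1,s_\lambda)$. With probability $1-O(1/Q)$, Algorithm 1 returns $T$ and $W$ with $|T|\le p$ and*
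$$\|\Phi-\Phi_TW\|\le C\sqrt\lambda,$$
*in time $O(\operatorname{nnz}(X))+\widetilde O(n\mu^{1+\gamma})+zB$, where $B=Q^4\operatorname{poly}(p)$.*

The proof is in Appendix A.

### 3.1 Estimating Projections onto the Landmarks

If $d<2p$, one dense matrix product gives all the $u_i$, and both primitives return exact values. So assume $d\ge2p\ge6$, which gives $\dim V^\perp\ge p$. We fix a point and drop the index $i$, writing $\phi=\phi_i$ and $h=h_{ii}$.

**Lemma 4.** *Let $u\in V$ with $\|u\|<1$, and put $\rho=\rho(u)$ and $r=r(u)$.*

*(a) All unit vectors $y,y'$ satisfy $\|\phi(y)-\phi(y')\|\le Cr(1+\|y-y'\|/\rho)$.*

*(b) If $1-t\in[\rho^2/2,3\rho^2/2]$, then $|h'(t)|\le Cr^2/\rho^2$ and $|h''(t)|\le Cr^2/\rho^4$.*

We prove this in Appendix B. It implies that an error in $u$ that is spread over many directions stays spread in feature space.

**Lemma 5.** *With $u,\rho,r$ as above, let $\xi\in V$ be random. Suppose $\|\xi\|\le\rho/10$ and $|\langle u,\xi\rangle|\le\rho^2/10$ always hold, and that for some $\alpha\ge1/p$,*
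$$\mathbb E\,\xi\xi^\top\preceq\alpha\rho^2I,\qquad\mathbb E\langle u,\xi\rangle^2\le\alpha\rho^4.$$
*Then $\Delta=\psi(u+\xi)-\psi(u)$ satisfies $\|\mathbb E\,\Delta\Delta^*\|\le C\alpha r^2$.*

*Proof.* Let $\bar\psi(v)=\mathbb E_\theta\,\phi(v+\rho(v)\theta)$, with $\theta$ uniform on the unit sphere of $V^\perp$. Since $\psi=P_T\bar\psi$, it suffices to treat $\bar\Delta=\bar\psi(u+\xi)-\bar\psi(u)$.

Put $g(\sigma)=h(\|u\|^2+\rho^2\sigma)$. By Lemma 4(b), $|g'|$ and $|g''|$ are at most $Cr^2$ on $[-1/2,1/2]$. Let each of $\xi,\xi'$ be a possible value of the random vector, or zero, and define
$$b=\langle u,\xi\rangle/\rho^2,\qquad b'=\langle u,\xi'\rangle/\rho^2,\qquad c=\langle\xi,\xi'\rangle/\rho^2.$$
Then
$$\langle\bar\psi(u+\xi),\bar\psi(u+\xi')\rangle=\mathbb E_\omega\,g(b+b'+c+\kappa\omega).$$
Here $\kappa=\rho(u+\xi)\rho(u+\xi')/\rho^2\le1.2$, and $\omega=\langle\theta,\theta'\rangle$ has mean zero and variance at most $1/p$. Note that $|b+b'+c|\le0.21$.

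Expand $g$ to first order around $b+b'+c$. For $|\omega|\le1/5$ the remainder is $O(r^2\omega^2)$ by Taylor's theorem. For $|\omega|>1/5$ it is $O(r^2)$ by Lemma 4(a), which is again $O(r^2\omega^2)$. So the inner product equals $g(b+b'+c)+O(\alpha r^2)$. Consequently
$$\begin{aligned}\langle\bar\Delta,\bar\Delta'\rangle&=g(b+b'+c)-g(b)-g(b')+g(0)+O(\alpha r^2)\\&=g'(0)\,c+O(r^2)\big(\alpha+|bb'|+|bc|+|b'c|+c^2\big).\end{aligned}$$

The norm of $\mathbb E\bar\Delta\bar\Delta^*$ equals the norm of the integral operator with this kernel, on $L^2$ of the law of $\xi$. The kernel $c$ has norm $\|\mathbb E\xi\xi^\top\|/\rho^2\le\alpha$. For each $\xi$ we have $\mathbb E_{\xi'}c^2\le\alpha$, so the kernel $c^2$ has norm at most $\alpha$ by the Schur test. The kernels $|bb'|$, $|bc|$ and $|b'c|$ have Hilbert–Schmidt norm at most $\alpha$. Adding these bounds proves the lemma. ∎

**Algorithm 2: COARSE and FINE**

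1. Draw fast sketches until one, $\Pi$, $\eta_0$-embeds $V$. Draw a further fast sketch $S$, and a standard Gaussian matrix $\Gamma$ with $\lceil4/\beta\rceil$ rows. All points in the call share these matrices.
2. For each point $x$, let $u^0=\arg\min_{v\in V}\|\Pi(x-v)\|$ and $y=x-u^0$.
3. In COARSE, set $\sigma=Q\|\Gamma y\|$ and $\hat a=0$. In FINE, set $\sigma=\|Sy\|$ and $\hat a=P_VS^\top Sy$, and reset $\hat a$ to $0$ if $\|\hat a\|>\sigma$.
4. Set $\tilde u=(u^0+\hat a)\big/\sqrt{\|u^0+\hat a\|^2+\sigma^2-\|\hat a\|^2}$, or $\tilde u=0$ if the denominator vanishes.
5. FINE returns $\tilde u$. COARSE returns $\bar\tau=C_2\tau(\tilde u)$, for a large constant $C_2$.

**Overview of Algorithm 2.** Line 2 is sketched least squares. Line 3 of FINE corrects it with an independent sketch, which gives the error a small covariance. Line 4 restores the unit norm, which suppresses the error in the direction of $u$ as Lemma 5 requires.

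**Lemma 6.** *A call on a set $A$ of points takes time $O(\operatorname{nnz}(X_A))+\widetilde O(|A|p^{1+\gamma})$, plus a setup of expected cost $z\operatorname{poly}(p)$. For each point $x$, with $u=P_Vx$ and $r=r(u)$:*

*(i) COARSE satisfies $\Pr[\bar\tau<\tau(u)]\le n^{-4}$ and $\mathbb E\bar\tau\le CQ^2\tau(u)$.*

*(ii) In FINE, $\Delta=\psi(\tilde u)-\psi(u)$ satisfies $\mathbb E\|\Delta\|^4\le Cr^4$ and $\|\mathbb E\Delta\Delta^*\|\le Cr^2/p$.*

*Proof.* If $x\in V$, then $y=0$ and $\tilde u=u$, and both claims hold. Otherwise write $x=u+\rho\theta$, with $\rho>0$ and $\theta\perp V$ a unit vector. Put $a=u-u^0$, so that $y=a+\rho\theta$.

The vector $-\Pi a$ is the projection of $\rho\Pi\theta$ onto $\Pi V$, so $\|a\|\le2\rho\|\Pi\theta\|$. Conditioning $\Pi$ on embedding $V$ at most doubles probabilities and moments. Hence $\mathbb E\|y\|^4\le C\rho^4$.

Let $x'=u^0+\hat a+\sqrt{\sigma^2-\|\hat a\|^2}\,\theta$. Let $\hat x=x'/\|x'\|$, or $\hat x=\theta$ if $x'=0$. Then $P_V\hat x=\tilde u$. Since $\|x'-u^0\|=\sigma$,
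$$\|\hat x-x\|\le2\|x'-x\|\le2(\|y\|+\sigma).\tag{5}$$

*Part (i).* The quantity $\sqrt{\tau}$ is a norm of the feature vector. It is at most $\lambda^{-1/2}$ times the usual norm, and at least $\lambda^{-1/2}$ times the residual. Lemma 4(a) and (5) therefore give
$$\sqrt{\tau(\tilde u)}\le C\sqrt{\tau(u)}\,\big(1+(\|y\|+\sigma)/\rho\big).$$
As $\mathbb E\sigma^2\le CQ^2\rho^2$, the bound on $\mathbb E\bar\tau$ follows.

Except with probability $Q^{-4/\beta}=n^{-4}$, we have $\sigma\ge\|y\|$. In that case $\rho(\tilde u)=\sigma/\|x'\|\ge\sigma/(1+2\sigma)$, and
$$\|\hat x-x\|\le\min(2,4\sigma)\le12\rho(\tilde u).$$
Lemma 4(a), now applied at $\tilde u$, gives $\|\phi(\hat x)-\phi(x)\|\le Cr(\tilde u)$. Hence $\tau(u)\le C_2\tau(\tilde u)$.

*Part (ii).* The fourth moment bound follows from Lemma 4(a), (5) and $\mathbb E\|Sy\|^4\le C\rho^4$.

Let $\mathcal E$ be the event that $\Pi$ and $S$ both $\eta_0$-embed $V+\operatorname{span}(x)$. It fails with probability at most $3p^{-2}$. By Cauchy–Schwarz, its complement contributes at most $Cr^2/p$ to $\mathbb E\|\Delta\|^2$.

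Define
$$\zeta=P_V(S^\top S-I)y,\qquad\chi=\langle u,\zeta\rangle,\qquad e=\|Sy\|^2-\|y\|^2-2\langle a,\zeta\rangle.$$
On $\mathcal E$ we have $\|a\|,\|y\|\le4\rho$. Hence $\|\zeta\|,|\chi|\le C\eta_0\rho$ and $|e|\le C\eta_0\rho^2$. Averaging over $S$ for fixed $\Pi$ gives
$$\mathbb E[\zeta\zeta^\top1_{\mathcal E}]\preceq C\rho^2I/p,\qquad\mathbb E[\chi^21_{\mathcal E}]\le C\rho^2/p,\qquad\mathbb E[e^21_{\mathcal E}]\le C\rho^4/p.$$

On $\mathcal E$, we have $\hat a=a+\zeta$ and $\sigma^2-\|\hat a\|^2=\rho^2-\|\zeta\|^2+e>0$, so no reset occurs. Thus $\|x'\|^2=1+2\chi+e$. Put
$$\kappa=1/\|x'\|-1=-\chi-e/2+O(\chi^2+e^2).$$
Then $\xi=\tilde u-u$ satisfies
$$\xi=(1+\kappa)\zeta+\kappa u,\qquad\langle u,\xi\rangle=(\chi+\kappa)+\kappa\chi-\kappa\rho^2=O(|e|+\rho|\chi|).$$
For small $\eta_0$, the vector $\xi1_{\mathcal E}$ meets the hypotheses of Lemma 5 with $\alpha=C/p$. This proves (ii).

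**Runtime.** Vectors of $V$ are stored as combinations of the columns of $X_T$. The setup computes $G_T=X_T^\top X_T$, the sketches of $X_T$ and the required small matrices. It also tests $\Pi$ against $G_T$. The vector $y$ is never formed, since its sketches follow from those of $x$ and $X_T$, and
$$P_VS^\top Sy=X_TG_T^+(SX_T)^\top Sy.$$
Each point thus needs $O(1)$ sketches, $O(p)$ evaluations of $F$, and $O(1)$ multiplications by shared matrices of dimension $\widetilde O(p)$. These multiplications are batched. ∎

### 3.2 Landmarks with Many Nonzeros

Lemma 3 is efficient when no column holds a large share of the nonzeros. The remaining columns are few, and we handle them with the following stability bound, proved in Appendix C. In this section $p\ge4$ is any number of points.

**Lemma 7.** *Let $d\ge3p+2$ and $\eta\le1/2$. Let $G,G'$ be $p\times p$ positive semidefinite matrices with unit diagonal and $-\eta G\preceq G'-G\preceq\eta G$. Then*
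$$[h_{ij}(G'_{ij})]_{ij}\approx_{Cp\eta}[h_{ij}(G_{ij})]_{ij}.$$

**Lemma 8.** *If $X$ has $p$ columns, then with probability $1-1/Q$ one can compute $K'\approx_\epsilon K$ in time $O(\operatorname{nnz}(X))+\operatorname{poly}(pQ/\epsilon)$.*

*Proof.* If $d<3p+2$, compute $K$ exactly. Otherwise let $\eta=c\epsilon/p$, and let $U$ be an orthonormal basis of the column span of $X$. By (4) and Markov's inequality, a CountSketch $S$ with $2p^2Q/\eta^2$ rows satisfies $\|U^\top S^\top SU-I\|_F\le\eta$ with probability $1-1/Q$.

Factor $X^\top S^\top SX=Y^\top Y$, with $Y$ of full row rank. Then $G=X^\top X$ equals $Y^\top(I+E_*)Y$, where $I+E_*$ is orthogonally similar to $(U^\top S^\top SU)^{-1}$. In particular $\|E_*\|_F\le2\eta$.

Compute the symmetric $E$ of least Frobenius norm such that $G'=Y^\top(I+E)Y$ has unit diagonal. This is a linear least squares problem, and $E_*$ is feasible. So $\|E-E_*\|\le4\eta$, and $\pm(G'-G)\preceq5\eta G$. Return $K'_{ij}=h_{ij}(G'_{ij})$ and apply Lemma 7. ∎

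### 3.3 Reducing the Target Dimension

The last step amplifies the success probability and truncates the rank. It needs no eigenvalue computation, so its cost does not depend on conditioning.

**Lemma 9.** *Suppose $Y_1,\dots,Y_R$ have at most $m$ rows each, and more than half of them satisfy $Y_a^\top Y_a+\lambda I\approx_{\epsilon/40}K+\lambda I$. Given the products $Y_aY_b^\top$, one can find in time $O(R^2m^3)$ an index $a$ and a matrix $U$ such that $Z=UY_a$ satisfies (1) and has at most $N(\epsilon\lambda/2)$ rows.*

*Proof.* Whether $Y_a^\top Y_a+\lambda I\approx_{\epsilon/20}Y_b^\top Y_b+\lambda I$ is decided on the joint row space of $Y_a$ and $Y_b$. There it reduces to two semidefiniteness tests built from the given products. Choose $Y=Y_a$ that passes for more than half of the indices $b$. Such an $a$ exists, and one of those $b$ is accurate. Hence $Y^\top Y+\lambda I\approx_{3\epsilon/40}K+\lambda I$.

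Let $t=0.7\epsilon\lambda$. Diagonalize the quadratic form $YY^\top-tI$ by symmetric elimination, and let $\mathcal N$ be the span of its nonpositive directions. Let the rows of $U$ be an orthonormal basis of $\mathcal N^\perp$. Then
$$0\preceq Y^\top Y-Z^\top Z=Y^\top P_{\mathcal N}Y\preceq tI,$$
and therefore
$$\frac{Y^\top Y+\lambda I}{1+0.7\epsilon}\preceq Z^\top Z+\lambda I\preceq Y^\top Y+\lambda I.$$
This implies (1). By the law of inertia, the number of rows of $Z$ is the number of eigenvalues of $Y^\top Y$ above $t$. Each corresponding eigenvalue of $K$ exceeds $\lambda\big((1+0.7\epsilon)/(1+0.1\epsilon)-1\big)>\epsilon\lambda/2$. ∎

Theorems 1 and 2 are proved in Appendices D and E.

### 3.4 Generalization to the $\ell_1$ Laplace Kernel

The kernel $e^{-\|x-y\|_1}$ is not rotation-invariant, but the classical embedding of $\ell_1$ into squared $\ell_2$ can be made sparse.

In each coordinate, the data values and $0$ delimit at most $n$ bounded intervals. Map a value $t$ to the signed indicator $g_t$ of the segment from $0$ to $t$, so that $\|g_t-g_{t'}\|_{L^2}^2=|t-t'|$. Use the orthonormal Haar basis of a balanced binary tree over the intervals. In this basis $g_0=0$, and every other $g_t$ has $O(\log n)$ nonzero coefficients.

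The kernel is Gaussian on the transformed data. So Theorem 1 holds for it with leading term $O(\operatorname{nnz}(X)\log n)$.

## A. Proof of Lemma 3

Let $\mathcal C_j=\sum_{i\in A_j}f_if_i^*$. With probability $1-O(1/n)$, the set $A_J$ is empty and every value returned by COARSE is an overestimate. As long as the latter holds, the two-stage selection in line 2 keeps each $i$ independently with probability exactly $\pi_i$.

**Landmarks.** We show by downward induction that the landmarks chosen at level $j$ satisfy (3) for $\mathcal C_j$ and number at most $p$. The hypothesis at level $j+1$ gives
$$\tfrac12f_i^*(\mathcal C_j+\lambda I)^{-1}f_i\le\tau_i(u_i)\le2f_i^*(\mathcal C_{j+1}+\lambda I)^{-1}f_i.$$
The first inequality shows that (3) holds at level $j$ with probability $1-n^{-3}$.

To count the landmarks, we use the reweighting argument of Cohen et al. (2015). Let $\alpha=1/(2C_1\log n)$ and $\mathcal C_w=\sum_{i\in A_j}w_if_if_i^*$. The function
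$$\alpha\sum_i\log w_i-\log\det(I+\mathcal C_w/\lambda)$$
attains a maximum on $(0,1]^{A_j}$. At the maximizer, $w_if_i^*(\mathcal C_w+\lambda I)^{-1}f_i\le\alpha$ for every $i$, with equality whenever $w_i<1$. These quantities sum to at most $\mu$, so at most $\mu/\alpha$ weights are below $1$.

Applying (3) to $\mathcal C_w$, with all probabilities $1/2$, gives $\mathcal C_{j+1}+\lambda I\succeq\frac14(\mathcal C_w+\lambda I)$ with probability $1-n^{-3}$. Hence
$$\sum_{i\in A_j}\min(1,\tau_i(u_i))\le\mu/\alpha+8\mu.\tag{6}$$
By a Chernoff bound, at most $p$ points are accepted, with probability $1-n^{-3}$. This completes the induction.

**Interpolation.** For the final landmarks, (3) gives $\sum_i\tau_i(u_i)\le2\mu$ and
$$\Phi^*(I-P_T)\Phi\preceq\lambda\Phi^*(\widehat{\mathcal C}+\lambda I)^{-1}\Phi\preceq2\lambda K(K+\lambda I)^{-1}.$$
Writing $r_i=r_i(u_i)$, we obtain
$$\|(I-P_T)\Phi\|^2\le2\lambda,\qquad\sum_ir_i^2\le2\lambda\mu.\tag{7}$$

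Let $\Delta_i=\psi_i(\tilde u_i)-\psi_i(u_i)$, and for each group $g$ let $M_g=\sum_{i\in g}\Delta_i\Delta_i^*$. Given the landmarks and the grouping, the $M_g$ are independent. Each group has $\sum_{i\in g}r_i^2\le2\lambda/(\mu Q)$. Lemma 6(ii) and (7) give $\|\sum_g\mathbb EM_g\|\le C\lambda$, and also
$$\mathbb E\Big\|\sum_g(M_g-\mathbb EM_g)\Big\|_F^2\le\sum_g\mathbb E\Big(\sum_{i\in g}\|\Delta_i\|^2\Big)^2\le C\sum_g\Big(\sum_{i\in g}r_i^2\Big)^2\le\frac{C\lambda^2}{Q}.$$
So with probability $1-O(1/Q)$, the operator with columns $\Delta_i$ has norm at most $C\sqrt\lambda$. This operator is $\Phi_TW-P_T\Phi$, and (7) completes the error bound.

**Runtime.** The sum $\sum_j\operatorname{nnz}(X_{A_j})$ has mean at most $2\operatorname{nnz}(X)$ and variance $O(z\operatorname{nnz}(X))$. By Chebyshev's inequality it is $O(\operatorname{nnz}(X)+Qz)$ with probability $1-1/Q$.

By Lemma 6(i), (6) and $\sum_i\tau_i(u_i)\le2\mu$, the expected total number of candidates, exactly treated points and groups is at most $Q^3\operatorname{poly}(p)$. Each costs $z\operatorname{poly}(p)$ in expectation. By Markov's inequality their total cost is at most $zB$ with probability $1-1/Q$. The remaining work is $\widetilde O(np^{1+\gamma})$. We abort any run that exceeds these bounds. ∎

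## B. Proof of Lemma 4

Restrict $h$ to the unit sphere of $\mathbb R^6$. Schoenberg's theorem gives $h=\sum_\ell b_\ell P_\ell$, where $P_\ell=C_\ell^{(2)}/C_\ell^{(2)}(1)$, $b_\ell\ge0$ and $\sum_\ell b_\ell<\infty$. Put
$$\Omega(\sigma)=\sum_\ell b_\ell\min(1,\ell^2\sigma).$$
Then $\Omega(\sigma)\le\Omega(\rho^2)\max(1,\sigma/\rho^2)$. We use the identity
$$C_\ell^{(2)}(\cos\vartheta)=\sum_{j=0}^\ell(j+1)(\ell-j+1)\cos((\ell-2j)\vartheta).\tag{8}$$

We first show that $\Omega(\rho^2)\le Cr^2$. Every $t\in[1-\rho^2,1]$ is the inner product of two unit vectors $u+\rho\theta$ and $u+\rho\theta'$, with $\theta,\theta'\perp V$. Both feature vectors lie within distance $r$ of $\psi(u)$, so $h(1)-h(t)\le2r^2$.

Average this inequality over $t=\cos\vartheta$, with $\vartheta$ uniform in $[0,\vartheta_0]$ and $\vartheta_0=\arccos(1-\rho^2)\ge\rho$. The average of $1-\cos(m\vartheta)$ is at least $c\min(1,m^2\rho^2)$. The terms with $j\le\ell/4$ carry a constant fraction of the weight in (8). So the average of $1-P_\ell$ is at least $c\min(1,\ell^2\rho^2)$, which proves the claim.

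Identity (8) also gives $1-P_\ell(t)\le C\min(1,\ell^2(1-t))$. Thus $h(1)-h(t)\le C\Omega(1-t)$, which yields (a).

For (b), recall that $(C_\ell^{(\nu)})'=2\nu C_{\ell-1}^{(\nu+1)}$. For fixed $\nu>0$, Szegő (1975, Eq. 7.33.6) gives
$$|C_\ell^{(\nu)}(\cos\vartheta)|\le C\min\big((\ell+1)^{2\nu-1},\ (\ell+1)^{\nu-1}\sin^{-\nu}\vartheta\big).$$
Apply this with $\nu=3$ and $\nu=4$, and divide by $C_\ell^{(2)}(1)=\binom{\ell+3}3$. For $t\in[-1/2,1)$ we get
$$|P_\ell'(t)|\le C\min\big(\ell^2,(1-t)^{-1}\big),\qquad|P_\ell''(t)|\le C\min\big(\ell^4,(1-t)^{-2}\big).$$
These bounds justify termwise differentiation. They give $|h'(t)|\le C\Omega(1-t)/(1-t)$ and $|h''(t)|\le C\Omega(1-t)/(1-t)^2$, which yield (b). ∎

## C. Proof of Lemma 7

Notation in this appendix is local.

**Reduction to one degree.** For every $v\in\mathbb R^p$, the function $\sum_{a,b}v_av_bh_{ab}$ is positive semidefinite on the sphere of $\mathbb R^{3p+2}$. Also $h_{ab}=h_{ba}$. Schoenberg's theorem and polarization give
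$$h_{ab}=\sum_\ell H^{(\ell)}_{ab}\,C_\ell^{(3p/2)},\qquad H^{(\ell)}\succeq0.$$
By Schur's product theorem, it suffices to prove the lemma with all $h_{ab}$ equal to a single $C_\ell^{(3p/2)}$, with a constant independent of $\ell$.

Write $G=X^\top X$ with $X\in\mathbb R^{p\times p}$. Then $G'-G=X^\top DX$ for a symmetric $D$ with $\|D\|\le\eta$. For $\sigma\in[0,1]$, the vectors $x_a(\sigma)=(I+\sigma D)^{1/2}x_a$ have Gram matrix $G+\sigma(G'-G)$, so they are unit vectors. Their velocities are $Ex_a(\sigma)$, where $E=\frac12D(I+\sigma D)^{-1}$ is symmetric and $\|E\|\le\eta$. Since the norms are constant, the quadratic form $R(x)=\langle x,Ex\rangle$ vanishes at every $x_a(\sigma)$.

Fix $v\in\mathbb R^p$ and let
$$M(\sigma)=\sum_{a,b}v_av_b\,C_\ell^{(3p/2)}(\langle x_a(\sigma),x_b(\sigma)\rangle).$$
We show that $|M'|\le Cp\eta M$. The lemma then follows by integration.

**Harmonic expansion.** Put $\nu=p/2-1$. Let $\mathcal H_j$ be the space of degree-$j$ spherical harmonics on the sphere of $\mathbb R^p$, with the uniform probability measure. Its reproducing kernel is $Z_j=\frac{j+\nu}\nu C_j^{(\nu)}$. The spherical Laplacian $\mathcal L$ acts on it as $-\Lambda_j$, where $\Lambda_j=j(j+p-2)$.

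The Gegenbauer connection formula (DLMF, 18.18.16) shows that $C_\ell^{(\nu+p+1)}$ is a positive multiple of $\sum_jc_jZ_j$. The sum runs over $j=\ell-2i\ge0$ with $i\ge0$, and
$$c_j=\prod_{a=1}^p(i+a)(\ell-i+\nu+a)=4^{-p}\prod_{a=1}^p(\Lambda_{\ell+2a}-\Lambda_j).$$
Below, $i$ always means $(\ell-j)/2$. With $c_{\ell+2}=0$, these formulas give
$$0\le c_j-c_{j+2}\le c_j\,\frac p{i+p}.\tag{9}$$

Let $g_j=\sum_av_aZ_j(\langle x_a,\cdot\rangle)\in\mathcal H_j$ and $m_j=\|g_j\|^2$, with $g_j=0$ for $j<0$. After dropping the positive multiple, $M=\sum_jc_jm_j$.

For a polynomial $f$, write $[f]=\sum_av_af(x_a)=\sum_{j'\ge0}\langle g_{j'},f\rangle$. Then $[Rf]=0$ for every $f$. The spherical gradient of $R$ at $x_a$ is $2Ex_a$, so
$$M'=\sum_jc_j\,[\langle\nabla R,\nabla g_j\rangle].$$

Now $2\langle\nabla R,\nabla g_j\rangle=\mathcal L(Rg_j)-R\mathcal Lg_j-g_j\mathcal LR$, and $\mathcal LR=2\operatorname{tr}E-2pR$. The product $Rg_j$ lies in $\mathcal H_{j-2}\oplus\mathcal H_j\oplus\mathcal H_{j+2}$. Put $b_j=\langle g_{j+2},Rg_j\rangle$. The identity $[Rg_j]=0$ reads
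$$b_j+\langle g_j,Rg_j\rangle+b_{j-2}=0.\tag{10}$$
Using (10) to eliminate the middle term gives
$$[\langle\nabla R,\nabla g_j\rangle]=-m_j\operatorname{tr}E-\tfrac12(\Lambda_{j+2}-\Lambda_j)b_j+\tfrac12(\Lambda_j-\Lambda_{j-2})b_{j-2}.$$
Since $\Lambda_{j+2}-\Lambda_j=4j+2p$, summation by parts yields
$$M'=-M\operatorname{tr}E-\sum_j(c_j-c_{j+2})(2j+p)\,b_j.$$

As $|R|\le\eta$ on the sphere, (10) also gives $|b_j|\le2\eta(m_j+m_{j-2})$. Combining this with (9) and $c_j\le c_{j-2}$,
$$|M'|\le p\eta M+Cp\eta\,(\ell+p)\sum_j\frac{c_jm_j}{i+p}.\tag{11}$$

Let $\theta\le1/32$ be a small absolute constant, fixed below. If $\ell\le p/\theta$, then (11) already gives the claim. So assume $\ell>p/\theta$. The indices with $i>\theta\ell$ contribute at most $M/\theta$ to $\sum_j\ell c_jm_j/(i+p)$. It remains to bound the contribution of the *edge* indices, those with $i\le\theta\ell$.

**A power sum inequality.** Let $y_1,\dots,y_p$ lie in the closed complex unit disc. Interpolate $y^{4p}$ at these nodes in Newton's form. The divided difference of order $a$ is a sum of $\binom{4p}a$ monomials in the nodes, so its modulus is at most $\binom{4p}a$. The coefficients of the corresponding basis polynomial have absolute sum at most $2^a$. Hence there are $\gamma_0,\dots,\gamma_{p-1}$ with
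$$y_b^{4p}=\sum_{a<p}\gamma_ay_b^a\quad\text{for all }b,\qquad\sum_a|\gamma_a|\le3^{4p}.\tag{12}$$

Choose an even integer $w\in[\ell/(16p),\ell/(8p)]$. For an edge index $j$ and $0\le a<p$, put $j_a=j-(4p-a)w$. Then $j_a\in[\ell/4,13\ell/16]$, and $j_a$ has the parity of $\ell$.

Let $\zeta=e+\sqrt{-1}\,e'$, for a uniformly random orthonormal pair $e,e'\in\mathbb R^p$. Use the bilinear pairing, and put $F_j=\sum_bv_b\langle\zeta,x_b\rangle^j$. Applying (12) to $y_b=\langle\zeta,x_b\rangle^w$ gives
$$|F_j|^2\le C^p\sum_{a<p}|F_{j_a}|^2.$$

The function $\langle\zeta,\cdot\rangle^j$ is a degree-$j$ harmonic with squared norm $j!/(\nu+1)_j$, where $(\cdot)_j$ is the rising factorial. Its law is rotation-invariant, and $\mathcal H_j$ is irreducible of dimension $\frac{j+\nu}\nu(2\nu)_j/j!$. Schur orthogonality therefore gives
$$m_j=\kappa_j\,\mathbb E|F_j|^2,\qquad\kappa_j=\frac{j+\nu}\nu\cdot\frac{(2\nu)_j(\nu+1)_j}{(j!)^2}.$$
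Since $\kappa_{j+1}/\kappa_j\le e^{3\nu/j}$, we have $\kappa_j\le C^p\kappa_{j_a}$. Thus, for every edge index,
$$m_j\le C^p\sum_{a<p}m_{j_a}.\tag{13}$$

**The edge terms.** For an edge index, $c_j/(i+p)\le(2\theta\ell)^{p-1}(2\ell)^p$. On the other hand, $c_{j_a}\ge(3\ell/32)^p(\ell/2)^p$. For each $a$, the map $j\mapsto j_a$ is injective. So (13) gives
$$\sum_{j\text{ edge}}\frac{\ell c_jm_j}{i+p}\le p\,(2\theta)^{p-1}C^pM,$$
with $C$ independent of $\theta$. For a small enough absolute constant $\theta$, this is at most $M$. Now (11) gives $|M'|\le Cp\eta M$. ∎

## D. Proof of Theorem 1

We run Lemma 3 with regularizer $c\epsilon^2\lambda$ and dimension bound $\mu/c$, for a small constant $c$. Let $p$ and $B$ be the resulting parameters.

Call a column *heavy* if it has more than $\operatorname{nnz}(X)/B$ nonzeros. The set $H$ of heavy columns has at most $B$ elements. On the other columns $zB\le\operatorname{nnz}(X)$, so Lemma 3 returns $T$ and $W_0$ in time $O(\operatorname{nnz}(X))+\widetilde O(n\mu^{1+\gamma})$.

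Put $T'=T\cup H$ and $W=\operatorname{diag}(W_0,I_H)$. For small $c$, we have $\|\Phi-\Phi_{T'}W\|\le\epsilon\sqrt\lambda/200$. By the triangle inequality, every $v$ satisfies
$$\big(\|\Phi_{T'}Wv\|^2+\lambda\|v\|^2\big)^{1/2}=(1\pm\epsilon/200)\big(v^\top(K+\lambda I)v\big)^{1/2}.$$
Use Lemma 8 to compute $K'\approx_{\epsilon/80}K_{T'T'}$, and factor $K'=L^\top L$. Then $Y=LW$ satisfies $Y^\top Y+\lambda I\approx_{\epsilon/40}K+\lambda I$. All of this succeeds with probability $1-O(n^{-\beta})$.

Repeat the construction a constant number of times, so that with high probability most runs succeed. Then apply Lemma 9, keeping each $Y$ in factored form. The result has at most
$$N(\epsilon\lambda/2)\le3s_{\epsilon\lambda}\le\min(3\mu,\,3s_\lambda/\epsilon)$$
rows. The only large products are $W_0W_0'^\top$, for pairs of runs, and $Z=(UL)W$. Apart from the identity block, each has two dimensions $O(p)$ and costs $\widetilde O(n\mu^{1+\gamma}+\operatorname{poly}(\mu))$.

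The remaining cost is $O(\operatorname{nnz}(X))+\operatorname{poly}(BQ/\epsilon)$. For an absolute constant $c_0\ge4$, the second term is at most
$$Q^{c_0}\operatorname{poly}(p/\epsilon)\le Q^{2c_0}+\operatorname{poly}(p/\epsilon).$$
Choosing $\beta=1/(2c_0)$ makes $Q^{2c_0}=n$, which proves the theorem.

Finally, if the column sparsities agree up to a constant factor and $n\ge\operatorname{poly}(\mu)$, then no column is heavy. In that case $K_{TT}$ can be computed exactly within the cost $zB$. Lemma 8 is not needed, and the additive term disappears. ∎

## E. Proof of Theorem 2

Discard zero columns. Let $D=\operatorname{diag}(a_i^q)$, $G=X^\top X$, $Y=XD$ and $L=Y^\top Y$. Then $K=DG^{\circ q}D$. Put $\eta=c\epsilon/q$.

By (7), there is a set $T$ of at most $p=\widetilde O(\mu)$ landmarks with $\sum_ir_i^2\le2\lambda\mu$. We use it only in the analysis. Write $x_i=u_i+w_i$, with $u_i\in V$ and $w_i\perp V$. The landmark features lie in $V^{\otimes q}$, so
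$$r_i^2\ge a_i^{2q}(1-\|u_i\|^{2q})\ge a_i^{2q}\|w_i\|^2.$$
Hence $Y_\perp=(I-P_V)Y$ satisfies $\|Y_\perp\|_F^2\le2\lambda\mu$, and $s_\lambda(L)\le p+2\mu$.

**First sketch.** Let $S$ be a CountSketch with $Cp^2/\eta^2$ rows, and put
$$e_i=2\langle Su_i,Sw_i\rangle+\|Sw_i\|^2-\|w_i\|^2.$$
By (4) and Markov's inequality, with probability $0.95$ all of the following hold:

- $S$ $\eta$-embeds $V$;
- $\pm(Y^\top S^\top SY-L)\preceq\eta(L+\lambda I)$;
- $\sum_ia_i^{2q}e_i^2\le\eta^2\lambda$;
- $\|SY_\perp\|_F^2\le C\lambda\mu$.

Shrink each $Sx_i$, if necessary, to squared norm $1+\eta$. Since $\|Sx_i\|^2\le1+\eta+|e_i|$, this moves it by at most $|e_i|$. The resulting matrix $X'$ therefore satisfies $\|X'D-SY\|_F\le\eta\sqrt\lambda$. So $Y'=X'D$ obeys $Y'^\top Y'+\lambda I\approx_{C\eta}L+\lambda I$. Moreover $Y'=SP_VY+Y''$ with $\|Y''\|_F^2\le C\lambda\mu$, and hence $s_\lambda(Y'^\top Y')=O(p)$.

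**Second sketch.** Let $S'$ be a sparse embedding with $\widetilde O(p/\eta^2)$ rows and $\widetilde O(1/\eta)$ nonzeros per column. With high probability it $\eta$-embeds each of $\operatorname{poly}(n)$ fixed subspaces of dimension $2p$. We include $SV$ and the lines spanned by the columns of $X'$ and $Y''$.

Following Cohen, Nelson and Woodruff (2016), we also split the left singular vectors of $A=Y'(Y'^\top Y'+\lambda I)^{-1/2}$ into consecutive blocks of size $p$, and include the span of every two blocks. If $\sigma_b$ is the largest singular value in block $b$, Cauchy–Schwarz gives
$$\|A^\top(S'^\top S'-I)A\|\le\eta\sum_b\sigma_b^2\le\eta\,(1+\|A\|_F^2/p)\le C\eta.$$

Let $\tilde G$ be the Gram matrix of $S'X'$, and put $\tilde L=D\tilde GD$ and $E=(S'Y'')^\top S'Y''$. Then $\tilde G_{ii}\le1+3\eta$ and $\operatorname{tr}E\le C\lambda\mu$. Furthermore,
$$\pm(\tilde L-L)\preceq C\eta(L+\lambda I),\qquad\tilde L\preceq(1+C\eta)L+(2/\eta)E.\tag{14}$$
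The second inequality follows by expanding $S'Y'=S'SP_VY+S'Y''$.

**Replacing one factor at a time.** Put $K_j=D(\tilde G^{\circ j}\circ G^{\circ(q-j)})D$, so that $K_0=K$. For $j<q$, the matrix $J_j=\tilde G^{\circ j}\circ G^{\circ(q-1-j)}$ is positive semidefinite, with diagonal entries at most $2$. We have $K_j=L\circ J_j$ and $K_{j+1}=\tilde L\circ J_j$. Multiplying (14) entrywise by $J_j$ gives
$$\pm(K_{j+1}-K_j)\preceq C\eta(K_j+2\lambda I),\qquad K_{j+1}\preceq(1+C\eta)K_j+(2/\eta)\,E\circ J_j.$$
Iterating the first bound yields $K_q+\lambda I\approx_{\epsilon/80}K+\lambda I$, for small $c$. Iterating the second yields $s_\lambda(K_q)\le C\mu q/\eta$.

The matrix $K_q$ is the polynomial kernel matrix of $n$ explicit points in dimension $\widetilde O(p/\eta^2)$. Computing these points takes time $O(\operatorname{nnz}(X))+\widetilde O(np^2/\eta^3)$.

For any $\lambda'>0$, the algorithm of Musco and Musco (2017) returns with high probability a factor $\hat Y$ with
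$$\hat Y^\top\hat Y\preceq K_q\preceq\hat Y^\top\hat Y+\lambda'I.$$
The factor has $m=\widetilde O(1+s_{\lambda'}(K_q))$ rows, and the algorithm uses $O(nm)$ kernel evaluations and $O(nm^2)$ further time. Take $\lambda'=c\epsilon\lambda$. Then $\hat Y^\top\hat Y+\lambda I\approx_{\epsilon/40}K+\lambda I$, at cost $\widetilde O(\operatorname{poly}(q/\epsilon)\mu^2n)$.

Applying Lemma 9 to one run gives the first claim. Applying it to $O(\log n)$ independent runs, each aborted if it exceeds the time bound, gives the second. ∎
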